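\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\begin{document}
\thispagestyle{empty}
\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}
\vspace{0.5in}
\begin{center}
{\LARGE \bf Lower Bounds on Neutrino Mass\\[6pt]
from $\Delta(27)$ Symmetry\\}
\vspace{1.2in}
\end{center}

\begin{abstract}
The Majorana neutrino mass matrix of the minimal $\Delta(27)$ model is analyzed
for arbitrary complex parameters, with no expansion in $\theta_{13}$ or
$\Delta m^2_{21}$. Two exact inequalities are derived, neither of which contains
a CP phase. Throughout the present $3\sigma$ ranges of the oscillation
parameters, they imply $m_{ee}>31$ meV for either mass ordering. For normal
ordering they also imply $m_1>42$ meV and $\sum m_i>150$ meV, in conflict with
the cosmological limit in $\Lambda$CDM. Explicit solutions show that none of
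these numbers can be raised by more than 5\%. Inverted ordering, which is
forbidden in the original real and $\mu$--$\tau$ symmetric solution, is allowed
in general, even with $m_3=0$.
\end{abstract}

\newpage
\baselineskip 20pt

The discrete group $\Delta(27)$ \cite{su3}, used long ago to obtain calculable
T violation \cite{bgg84}, has served for twenty years as a family symmetry of
leptons \cite{mvkr06,m06}. In the minimal model of Ma \cite{m06}, the
charged-lepton mass matrix is diagonal and
\begin{equation}
{\cal M}_\nu=\begin{pmatrix} fa & c & b\\ c & fb & a\\ b & a & fc\end{pmatrix}.
\label{M}
\end{equation}
This matrix was solved in Ref.~\cite{m06} for real parameters with $b=c$, to
lowest order in $\Delta m^2_{21}$. The outcome was normal ordering and an
effective mass $m_{ee}=0.05$ eV in neutrinoless double beta decay, but also
$\theta_{13}=0$, which is now excluded. Ferreira, Grimus, Lavoura, and Ludl
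\cite{fgll12} treated the case of real $f,a$ and $c=b^*$, where
$\theta_{23}=\pi/4$, $\delta=\pm\pi/2$, and the Majorana phases are trivial.
They obtained an exact relation which fixes the mass scale up to a discrete
ambiguity, and solved it numerically. Ma and Natale \cite{mn14} derived
Eq.~(\ref{M}) radiatively and obtained predictions for CP violation and $m_{ee}$
from the data of 2014. A perturbation of the case $f=1$ was scanned in
Ref.~\cite{sp19}. To my knowledge, no bound has been established over the whole
parameter space, which has 4 moduli and 3 physical phases.

In this note $f,a,b,c$ are arbitrary complex numbers. It is proved that if
Eq.~(\ref{M}) gives oscillation parameters in the ranges of Table~1, then
\begin{equation}
m_{ee}>31~{\rm meV},\qquad m_1>42~{\rm meV},\qquad
\textstyle\sum_i m_i>150~{\rm meV}
\label{NO}
\end{equation}
for normal ordering, whereas for inverted ordering
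\begin{equation}
\mbox{either}\quad m_{ee}>45~{\rm meV},\qquad \mbox{or}\quad
m_{ee}>31~{\rm meV}~~\mbox{and}~~\textstyle\sum_i m_i>270~{\rm meV}.
\label{IO}
\end{equation}
These hold for all values of the Dirac and Majorana phases. They follow from
Eqs.~(\ref{first}) and (\ref{second}) below, which may be reevaluated as the
data improve. Solutions are then exhibited which come within 5\% of each bound
of Eq.~(\ref{NO}) and of the first bound of Eq.~(\ref{IO}).

\begin{table}[htb]
\caption{The $3\sigma$ ranges of NuFit 7.0 \cite{nufit} (variant ATM-IC23).
Here $\ell=1$ for normal and $\ell=2$ for inverted ordering. The range of
$\delta$ is not used in any bound.}
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
 & Normal & Inverted\\
\hline
$\sin^2\theta_{12}$ & 0.2875 -- 0.3212 & 0.2872 -- 0.3208\\
$\sin^2\theta_{13}$ & 0.02069 -- 0.02400 & 0.02086 -- 0.02405\\
$\sin^2\theta_{23}$ & 0.441 -- 0.581 & 0.443 -- 0.587\\
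$\Delta m^2_{21}$ (meV$^2$) & 72.41 -- 76.62 & 72.29 -- 76.53\\
$|\Delta m^2_{3\ell}|$ (meV$^2$) & 2469 -- 2563 & 2462 -- 2574\\
$\delta$ & $117^\circ$ -- $406^\circ$ & $209^\circ$ -- $346^\circ$\\
\hline
\end{tabular}
\end{center}
\end{table}

In the model of Ref.~\cite{m06}, the lepton doublets form a {\bf 3} of
$\Delta(27)$, and so do three Higgs triplets. The group has two symmetric cubic
invariants, and $f$ is the ratio of the corresponding Yukawa couplings, while
$a,b,c$ are proportional to the triplet vacuum expectation values. As in that
paper, Eq.~(\ref{M}) is taken to hold at low energy. Its physical content is
\begin{equation}
\left|\frac{{\cal M}_{ee}}{{\cal M}_{\mu\tau}}\right|=
\left|\frac{{\cal M}_{\mu\mu}}{{\cal M}_{e\tau}}\right|=
\left|\frac{{\cal M}_{\tau\tau}}{{\cal M}_{e\mu}}\right|,
\label{ratios}
\end{equation}
of which the first equality is the relation used in Ref.~\cite{fgll12}. Indeed,
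rephasing each $\nu_\alpha$ by $\chi_\alpha$ shifts the phases of the three
ratios by $3\chi_\alpha-\sum_\beta\chi_\beta$, so they can always be made equal.
Any symmetric matrix with nonzero entries obeying Eq.~(\ref{ratios}) is thus
equivalent to Eq.~(\ref{M}).

Let ${\cal M}_\nu=U\,{\rm diag}(m_1,m_2,m_3)\,U^T$, where $U$ has the standard
form up to row and column phases, with $s_{ij}=\sin\theta_{ij}$ and
$c_{ij}=\cos\theta_{ij}$. The Majorana phases drop out of
$H={\cal M}_\nu{\cal M}_\nu^\dagger$. Define
\begin{equation}
\rho=|f|^2,\qquad Z=|a|^2,\qquad Y=|b|^2+|c|^2,\qquad X=\rho Z=m_{ee}^2 .
\end{equation}
Then Eq.~(\ref{M}) gives $H_{ee}=X+Y$ and
\begin{align}
N&\equiv H_{\mu\mu}+H_{\tau\tau}-2H_{ee}=(\rho-1)(Y-2Z),\label{N}\\
E&\equiv H_{\mu\mu}-H_{\tau\tau}=(\rho-1)(|b|^2-|c|^2).\label{E}
\end{align}
Both $N$ and $E$ are measured in oscillations. To express them, let
\begin{equation}
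\bar m^2=c_{12}^2m_1^2+s_{12}^2m_2^2,\quad \Delta=m_3^2-\bar m^2,\quad
\eta=\Delta m^2_{21}\cos2\theta_{12},\quad
\epsilon=\Delta m^2_{21}s_{12}c_{12}s_{13},
\end{equation}
where $\Delta$ is the usual effective splitting $\Delta m^2_{ee}$ \cite{npz05}.
Rotate to the basis $[\nu_e,\nu_+,\nu_-]$, with
$\nu_+=s_{23}\nu_\mu+c_{23}\nu_\tau$ and $\nu_-=c_{23}\nu_\mu-s_{23}\nu_\tau$.
After a rephasing of $\nu_+$, the mass matrix is $\sum_i\mu_iu_iu_i^T$, where
$|\mu_i|=m_i$ and
\begin{equation}
u_1=\begin{pmatrix}c_{13}c_{12}\\-s_{13}c_{12}\\-s_{12}\end{pmatrix},\qquad
u_2=\begin{pmatrix}c_{13}s_{12}\\-s_{13}s_{12}\\c_{12}\end{pmatrix},\qquad
u_3=\begin{pmatrix}s_{13}\\c_{13}\\0\end{pmatrix}.
\label{u}
\end{equation}
Hence
\begin{equation}
H_{ee}=\bar m^2+s_{13}^2\Delta,\qquad
K\equiv H_{++}-H_{--}=c_{13}^2\Delta-\eta,\qquad |H_{+-}|=\epsilon,
\label{K}
\end{equation}
and, for either ordering,
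\begin{equation}
N=(1-3s_{13}^2)\Delta+\eta,\qquad
E=-K\cos2\theta_{23}-2\epsilon\sin2\theta_{23}\cos\delta .
\label{NE}
\end{equation}
The sign of $N$ is that of $\Delta$, and the two signs require different
arguments.

Consider first $D\equiv-N>0$, i.e.\ inverted ordering. Since
$\rho Y+2Z\geq2\sqrt{2\rho YZ}=2\sqrt{2XY}$, Eq.~(\ref{N}) implies
\begin{equation}
D=2X+Y-(\rho Y+2Z)\leq\left(\sqrt2\,m_{ee}-\sqrt Y\right)^2 .
\end{equation}
Let $T=\sum_im_i^2={\rm Tr}\,H$, so that $Y=(T+D)/3-m_{ee}^2$. If
$\sqrt2\,m_{ee}-\sqrt D\geq\sqrt Y$, squaring gives
$(3m_{ee}-\sqrt{2D})^2\geq T$, with $3m_{ee}>\sqrt{2D}$. Otherwise
$\sqrt Y\geq\sqrt2\,m_{ee}+\sqrt D$, and squaring gives
$(3m_{ee}+\sqrt{2D})^2\leq T$. Together these form the first inequality,
\begin{equation}
\boxed{\;\left|\,3m_{ee}-\sqrt{m_1^2+m_2^2+m_3^2}\,\right|\geq\sqrt{2D}\;}
\label{first}
\end{equation}
which involves neither $\theta_{23}$ nor any phase.

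With masses in meV, Table~1 gives
$|\Delta|=|\Delta m^2_{32}|-c_{12}^2\Delta m^2_{21}>2407$ and $D>2200$, as well
as $T\geq2|\Delta m^2_{32}|-\Delta m^2_{21}>4847$. On the branch
$3m_{ee}>\sqrt T$, therefore,
\begin{equation}
m_{ee}>\left(\sqrt{4847}+\sqrt{4400}\right)/3>45.3 .
\end{equation}
For the other branch, write $p_i=|U_{ei}|^2$. Since $m_3<m_1$ and
$m_2-m_1<0.79$,
\begin{equation}
m_{ee}\geq p_1m_1-p_2m_2-p_3m_3\geq(2p_1-1)m_1-p_2(m_2-m_1)>0.3257\,m_1-0.26 .
\label{tri}
\end{equation}
Also $T=3m_1^2+2\Delta m^2_{21}-|\Delta m^2_{32}|<3m_1^2-2308$. The condition
$\sqrt T\geq3m_{ee}+\sqrt{2D}$ then requires
\begin{equation}
3m_1^2-2308>(0.977\,m_1+65.5)^2,
\end{equation}
so that $m_1>96$. Now Eq.~(\ref{tri}) gives $m_{ee}>31$, and $m_3^2>96^2-2574$
gives $\sum_im_i>273$. This proves Eq.~(\ref{IO}).

Consider next $N>0$, i.e.\ normal ordering. The $\mu\tau$ block of $H$ is
$BB^\dagger+vv^\dagger$, where
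\begin{equation}
B=\begin{pmatrix}fb&a\\a&fc\end{pmatrix},\qquad
v=\begin{pmatrix}c\\b\end{pmatrix}.
\end{equation}
Let $G$ be the square of the difference of the two eigenvalues of $BB^\dagger$.
It is invariant under unitary transformations of $\nu_\mu$ and $\nu_\tau$. It may
therefore be bounded from above in the flavor basis, using Eq.~(\ref{M}), and
from below in the basis of Eq.~(\ref{u}), using the data.

In the flavor basis, with $d=\rho(|b|^2-|c|^2)$,
\begin{align}
G=d^2+4|fba^*+af^*c^*|^2&\leq d^2+4X(|b|+|c|)^2\nonumber\\
&=8XY+d^2-4X(|b|-|c|)^2 .
\end{align}
By Eq.~(\ref{N}) there are two ways to have $N>0$. One is $\rho<1$ and $Y<2Z$.
Then $\rho^2Y\leq2X$, so
$d^2\leq2\rho^2Y(|b|-|c|)^2\leq4X(|b|-|c|)^2$ and $G\leq8XY$. The other is
$\rho>1$ and $Y>2Z$. Then Eqs.~(\ref{N}) and (\ref{E}) give
\begin{equation}
|d|=\frac{\rho|E|}{\rho-1}=|E|\left(1+\frac{Y-2Z}{N}\right)\leq\kappa(N+Y),
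\qquad
\kappa\equiv\frac{K|\cos2\theta_{23}|+2\epsilon}{N},
\end{equation}
where Eq.~(\ref{NE}) has been used. In both cases
\begin{equation}
G\leq8XY+\kappa^2(N+Y)^2 .
\label{up}
\end{equation}

In the rotated basis, $v$ has components $v_\pm={\cal M}_{e\pm}$ with
$|v_+|^2+|v_-|^2=Y$. Subtracting $vv^\dagger$ from the block of $H$, and using
Eq.~(\ref{K}) and $2|v_+v_-|\leq Y$,
\begin{align}
G&=\left(K-|v_+|^2+|v_-|^2\right)^2+4\left|H_{+-}-v_+v_-^*\right|^2\nonumber\\
&\geq\left(K+Y-2|v_+|^2\right)^2+4|v_+v_-|^2-8\epsilon|v_+v_-|\nonumber\\
&\geq(K+Y)^2-4K|v_+|^2-4\epsilon Y .
\label{down}
\end{align}
Now $v_+$ is small whatever the phases may be. The first component of
${\cal M}_\nu u_3=\mu_3u_3$ reads
$s_{13}{\cal M}_{ee}+c_{13}v_+=s_{13}\mu_3$, so that
$|v_+|\leq(m_3+m_{ee})\tan\theta_{13}$. Since $0<K\leq c_{13}^2\Delta$,
Eqs.~(\ref{up}) and (\ref{down}) yield the second inequality,
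\begin{equation}
\boxed{\;8m_{ee}^2Y\geq(K+Y)^2-\kappa^2(N+Y)^2
-4s_{13}^2\Delta\,(m_3+m_{ee})^2-4\epsilon Y\;}
\label{second}
\end{equation}
Here $Y=m_3^2-c_{13}^2\Delta-m_{ee}^2\geq0$, so this is a constraint on $m_3$
and $m_{ee}$ alone, with coefficients fixed by the mixing angles and mass
splittings.

Its meaning is clearest for $\theta_{13}=0$, $\theta_{23}=\pi/4$, and
$\Delta m^2_{21}\to0$. It then reads $8XY\geq(\Delta+Y)^2$, whence
$m_{ee}^2\geq\Delta/2$ and $m_1^2=X+Y\geq\Delta$. The two real solutions of
Ref.~\cite{m06} lie on this boundary, at $Y/X=\tan^22\theta_{12}$. Both thus
have $m_{ee}^2=\Delta/[\tan2\theta_{12}\,(2\sqrt2-\tan2\theta_{12})]$, which
reproduces the value 0.05 eV found there.

Return to the general case, and use units in which $\Delta=1$. Table~1 gives
$\Delta=\Delta m^2_{31}-s_{12}^2\Delta m^2_{21}>2444$ meV$^2$, and so
\begin{equation}
0.0101<\eta<0.0134,\qquad \epsilon<0.0023,\qquad K>0.9626,\qquad N>0.938 .
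\end{equation}
Moreover $K-N=2(s_{13}^2-\eta)$ lies between 0 and 0.0278, and
$|\cos2\theta_{23}|\leq0.162$. Hence $\kappa<0.172$, and
$\kappa^2(N+Y)^2<0.03\,(K+Y)^2$. From $(m_3-2m_{ee})^2\geq0$ it follows that
\begin{equation}
4s_{13}^2(m_3+m_{ee})^2\leq6s_{13}^2(m_3^2+2X)=6s_{13}^2(c_{13}^2+Y+3X)
\leq0.1406+0.144\,Y+0.432\,X .
\end{equation}
Equation~(\ref{second}) now implies
\begin{equation}
(8Y+0.432)X\geq0.97\,Y^2+1.714\,Y+0.758,
\end{equation}
and in terms of $y=Y+0.054>0$,
\begin{equation}
8X\geq0.97\,y+1.609+0.668/y .
\end{equation}
Using $ry+r'/y\geq2\sqrt{rr'}$ for positive $r,r'$, and restoring $\Delta$,
\begin{align}
m_{ee}^2&\geq\tfrac18\left(1.609+2\sqrt{0.97\times0.668}\right)\Delta
>0.402\,\Delta,\\
H_{ee}=X+Y&\geq\left[\tfrac18\left(1.609+2\sqrt{8.97\times0.668}\right)
-0.054\right]\Delta>0.759\,\Delta .
\end{align}
The first line gives $m_{ee}>31.3$ meV. The second gives
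$\bar m^2>0.735\,\Delta>1796$ meV$^2$. Since
$m_1^2=\bar m^2-s_{12}^2\Delta m^2_{21}$, $m_2^2=m_1^2+\Delta m^2_{21}$, and
$m_3^2=\bar m^2+\Delta$, the three masses exceed 42.08, 42.93, and 65.11 meV
respectively. This proves Eq.~(\ref{NO}).

It remains to show that the model does fit the data close to these bounds. Take
\begin{equation}
{\cal M}_\nu=\begin{pmatrix}
z&(g+ik)/\sqrt2&(g-ik)/\sqrt2\\
(g+ik)/\sqrt2&(\sigma_1-\sigma_2)/2&(\sigma_1+\sigma_2)/2\\
(g-ik)/\sqrt2&(\sigma_1+\sigma_2)/2&(\sigma_1-\sigma_2)/2\end{pmatrix},\qquad
z=-\frac{(\sigma_1^2-\sigma_2^2)\,e^{i\phi}}{\sqrt{8(g^2+k^2)}},
\label{family}
\end{equation}
with $g,k,\sigma_{1,2},\phi$ real. This obeys Eq.~(\ref{ratios}) identically and
has $G=8XY$. For $\phi=0$ it has the $\mu$--$\tau$ reflection symmetry
\cite{hs02,gl04} of Ref.~\cite{fgll12}, but because $m_1\simeq m_2$, a small
$\phi$ is enough to move $\delta$ far from $\pm\pi/2$. Two choices are listed in
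Table~2 and diagonalized in the Appendix. Each has all six oscillation
parameters within the $1\sigma$ intervals of Ref.~\cite{nufit}. Solution I is
within 5\% of the bounds on $m_1$ and $\sum_im_i$, and solution II is within 5\%
of the bound on $m_{ee}$.

\begin{table}[htb]
\caption{Two solutions with normal ordering. Masses are in meV.}
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
 & I & II\\
\hline
$g,\ k$ & 13.5,\ \ 20 & 8.93,\ \ 44\\
$\sigma_1,\ \sigma_2$ & 64.491,\ \ 39.954 & 72.855,\ \ 34.310\\
$\phi$ (rad) & 0.0491 & 0.0217\\
\hline
$\Delta m^2_{21},\ \Delta m^2_{31}$ & 74.5,\ \ 2514 & 74.4,\ \ 2514\\
$s_{12}^2,\ s_{13}^2,\ s_{23}^2$ & 0.304,\ \ 0.0224,\ \ 0.498
 & 0.304,\ \ 0.0224,\ \ 0.498\\
$\delta$ & $197^\circ$ & $213^\circ$\\
\hline
$m_1$ & 43.7 & 54.7\\
$\sum_im_i$ & 154.9 & 184.4\\
$m_{ee}$ & 37.5 & 32.5\\
\hline
\end{tabular}
\end{center}
\end{table}

For inverted ordering, set $m_3=0$ and
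${\cal M}_{\alpha\beta}=m_1V_{\alpha1}V_{\beta1}
+m_2e^{i\psi}V_{\alpha2}V_{\beta2}$, where $V$ is the standard mixing matrix
without Majorana phases. Use the best-fit values \cite{nufit}
$s_{12}^2=0.3034$, $s_{13}^2=0.02245$, $s_{23}^2=0.553$,
$\Delta m^2_{21}=74.38$ meV$^2$, and $m_2^2=2526$ meV$^2$. The two conditions of
Eq.~(\ref{ratios}) are then solved by $\psi\simeq40.947^\circ$ and
$\delta\simeq336.16^\circ$, where all three ratios equal 1.984. This value of
$\delta$ is in the range of Table~1, and $m_{ee}=46.0$ meV. Normal ordering is
therefore not a prediction of Eq.~(\ref{M}) itself, and the first bound of
Eq.~(\ref{IO}) is nearly attained. The second alternative in Eq.~(\ref{IO}) is
not claimed to be optimal.

These results leave the model little room. In $\Lambda$CDM, DESI and CMB data
give $\sum_im_i<64$ meV at 95\% confidence \cite{desi}, which weakens to about
110 meV if the minimum required by normal ordering is imposed as a prior
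\cite{desi,kmno26}. Either limit excludes Eq.~(\ref{M}) with normal ordering.
With evolving dark energy the limit is 163 meV \cite{desi}, and a narrow window
remains, which contains solution I. Inverted ordering is disfavored by
oscillation data, with $\Delta\chi^2=5.0$ or 14.2 according to the atmospheric
samples included \cite{nufit}. Independently of cosmology and of the ordering,
the bound $m_{ee}>31$ meV is already above the lower end of the KamLAND-Zen
limit of 28--122 meV \cite{kz}, whose spread is due to nuclear matrix elements.
It is above the entire projected sensitivity range, 9--21 meV, of LEGEND-1000
\cite{legend}.

Two variations are covered by the same analysis. In the first
\cite{m07,fgll12}, Eq.~(\ref{M}) holds in a basis where the charged leptons are
diagonalized by the matrix with entries $\omega^{jl}/\sqrt3$, where
$\omega=\exp(2\pi i/3)$ and $j,l=0,1,2$. As noted in Ref.~\cite{fgll12}, this
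rotation preserves the form of Eq.~(\ref{M}), with $f\to(f+2)/(f-1)$. The
identity is algebraic and holds for complex parameters. [For $f=1$ the rotated
matrix is diagonal and there is no mixing.] Equations~(\ref{NO}) and (\ref{IO})
thus apply unchanged to the model of Ref.~\cite{m07} and to model II of
Ref.~\cite{fgll12}.

In the second variation, realized by the canonical seesaw in model I of
Ref.~\cite{fgll12}, it is ${\cal M}_\nu^{-1}$ which has the form of
Eq.~(\ref{M}). Solutions with a lightest mass below 10 meV were found there, so
Eq.~(\ref{NO}) does not carry over, but there is still a lower bound for
arbitrary phases. For normal ordering, Eq.~(\ref{first}) applies with
$m_i\to1/m_i$ and $m_{ee}\to x=|({\cal M}_\nu^{-1})_{ee}|$. In units of $1/m_1$,
with $t=m_1/m_2$, $t'=m_1/m_3$, and $q=3p_2$,
\begin{equation}
\begin{gathered}
T=1+t^2+t'^2,\qquad D=(1-q)(1-t^2)+(1-3p_3)(1-t'^2)>0,\\
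3x\leq3-q(1-t)-3p_3(1-t').
\end{gathered}
\end{equation}
Suppose $m_1\leq5$ meV. Then Table~1 gives $t<0.507$, $t'<0.101$, and
$0.84<q<0.95$. Since $2D>1.837>T$, only the branch
$3x\geq\sqrt T+\sqrt{2D}$ is available, and it requires
\begin{equation}
2.945-q(1-t)-\sqrt{1+t^2}-\sqrt{1.837+2(1-q)(1-t^2)}\geq0 .
\end{equation}
The left side is increasing in $t$ and convex in $q$. At $t=0.507$ it equals
$-0.031$ for $q=0.84$ and $-0.027$ for $q=0.95$, so it is negative throughout.
Hence this variation requires $m_1>5$ meV.

To conclude, the $\Delta(27)$ mass matrix of Eq.~(\ref{M}) fits present
oscillation data, but for any choice of its complex parameters it can do so only
with $m_{ee}>31$ meV. If the ordering is normal, the sum of the neutrino masses
must also exceed 0.15 eV. Neutrinoless double beta decay should then be seen by
the coming ton-scale experiments, and its absence would rule out the model.

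\newpage
\noindent {\bf Appendix} The entries of Table~2 are obtained as follows. In the
basis $[\nu_e,\nu_A,\nu_B]$ with $\nu_{\mu,\tau}=(\nu_A\pm i\nu_B)/\sqrt2$,
Eq.~(\ref{family}) becomes
\begin{equation}
{\cal M}_\nu=\begin{pmatrix}z&g&k\\g&\sigma_1&0\\k&0&\sigma_2\end{pmatrix},
\qquad
H-H_{ee}{\bf 1}=\begin{pmatrix}0&h_1&h_2\\h_1^*&d_1&gk\\h_2^*&gk&d_2
\end{pmatrix},
\end{equation}
where $H_{ee}=|z|^2+g^2+k^2$, $h_1=g(z+\sigma_1)$, $h_2=k(z+\sigma_2)$,
$d_1=\sigma_1^2+g^2-H_{ee}$, and $d_2=\sigma_2^2+k^2-H_{ee}$. Let
$P(\lambda)=(\lambda-d_1)(\lambda-d_2)-g^2k^2$ and $R={\rm Re}(h_1h_2^*)$. The
numbers $\lambda_i=m_i^2-H_{ee}$ are the roots of
\begin{equation}
\lambda P(\lambda)-|h_1|^2(\lambda-d_2)-|h_2|^2(\lambda-d_1)-2gkR=0 .
\end{equation}
In meV$^2$,
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
 & I & II\\
\hline
$H_{ee}$ & 1992.25 & 3073.82\\
$d_1,\ d_2$ & 2349.09,\ \ 4.07 & 2313.78,\ \ 39.36\\
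$h_1$ & $364.32-24.88\,i$ & $360.19-6.30\,i$\\
$h_2$ & $48.99-36.86\,i$ & $78.74-31.06\,i$\\
$\lambda_1,\ \lambda_2,\ \lambda_3$ & $-78.44,\ -3.98,\ 2435.59$
 & $-78.39,\ -3.96,\ 2435.49$\\
\hline
\end{tabular}
\end{center}
The angles $\theta_{12}$ and $\theta_{13}$ follow from
$|U_{ei}|^2=P(\lambda_i)/\prod_{j\neq i}(\lambda_i-\lambda_j)$. The Jarlskog
invariant $J=s_{12}c_{12}s_{23}c_{23}s_{13}c_{13}^2\sin\delta$ is given by
\begin{equation}
J\,\Delta m^2_{21}\Delta m^2_{31}\Delta m^2_{32}
={\rm Im}(H_{e\mu}H_{\mu\tau}H_{\tau e})
=\tfrac12\left[gk\left(|h_1|^2-|h_2|^2\right)-(d_1-d_2)R\right],
\end{equation}
so that $J=-0.0099$ for I and $-0.0184$ for II. Finally $E=0$, and
Eq.~(\ref{NE}) gives $\cot2\theta_{23}=-2\epsilon\cos\delta/K$. In both
solutions the eigenvector of $\lambda_3$ has $|U_{\mu3}|<|U_{\tau3}|$, which
selects $\cos\delta<0$.

\newpage
\baselineskip 16pt
\end{document}
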